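\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Cnf}{\mathsf{Cnf}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\blim}{\mathsf{limit}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\dn}{{\Downarrow}}
\newcommand{\up}{{\Uparrow}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator*{\Sup}{Sup}
\newtcolorbox{summary}{colback=white,boxrule=.8pt,title={\textit{\textbf{Summary of results}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
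\newtheorem{remark}[theorem]{Remark}

\title{A Classification of the Constructive Operations on Brouwer Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brouwer ordinals have limits of increasing sequences, but they cannot be compared constructively. So far it has been settled case by case which operations of ordinal arithmetic survive this. We give a criterion for all operations at once. Call an operation \emph{causal} if its result, truncated at any ordinal $d$, depends only on its arguments truncated at $d$. In homotopy type theory, without choice, every causal operation on Cantor normal forms is computed by a function on Brouwer ordinals, when ordinals are measured in units of $\omega^\omega$. The operation need not be monotone or continuous. Conversely, there is a model in which only causal operations are computed in this way. For exact values, and with countable choice, our sufficient and necessary conditions differ by an additive term of size about $\omega^3$.

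The construction rests on a constructive form of the least ordinal principle: for every sequence $x_n$ of Brouwer ordinals, the ordinals $x_n+\omega\cdot(n+1)$ have an infimum. As a further application, we prove the conjecture of de~Jong, Kraus, Mohammadzadeh and Nordvall Forsberg that the hierarchy of $\alpha$-decidable propositions is increasing. We also determine which of its levels coincide under countable choice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A constructive treatment of ordinals begins with a choice of representation, and this choice decides what can be computed. Kraus, Nordvall Forsberg and Xu~\cite{KNX} compare three representations in homotopy type theory, two of which concern us here. Cantor normal forms, $\Cnf$, are finite expressions. Any algorithm on their syntax is an operation on ordinals, but there are no limits. Brouwer ordinals, $\Brw$, are infinitely branching trees in which limits of bisimilar sequences are identified. They have limits, but deciding their order is equivalent to the limited principle of omniscience, $\LPO$.

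A guiding question of~\cite{KNX} is which constructions carry over from one representation to another. It is answered there for particular operations. Addition, multiplication and exponentiation exist on $\Brw$, while subtraction and binary joins imply constructive taboos. The positive examples are all defined by monotone recursions, and one might expect that little else is possible for ordinals that cannot be compared.

\subsection{One Criterion for All Operations}

We show that much more is possible. Apart from small corrections there is a single obstruction: \emph{a difference between two large arguments cannot show up in a small result}. We call an operation causal if it respects this restriction. Our main result, Theorem~\ref{thm:main}, says the following.
\begin{itemize}
\item Every causal $f:\Cnf^k\to\Cnf$ is computed by some $F:\Brw^k\to\Brw$, in the sense that
\[\omega^\omega\cdot f(a)\;\leq\; F(\omega^\omega\cdot a)\;<\;\omega^\omega\cdot(f(a)+1)\qquad\text{for all }a:\Cnf^k.\]
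\item It is consistent, even with countable choice, that no other $f$ is computed in this way.
\end{itemize}
Every $f$ with $f(a)\geq a$ is causal, however it depends on the syntax of $a$. Subtraction, division and logarithm are not causal.

Behind this equivalence are results about exact values, collected in Table~\ref{tab}. For instance, under countable choice, every function on limit Cantor normal forms with limit values and $f(a)>a+\omega^3$ is the restriction of a function on $\Brw$.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
Inequality & For $f$ to extend to $\Brw$, it is & More details\\
\hline\hline
$\omega^2\cdot\mu+\omega^3<\nu$ & sufficient & Theorem~\ref{thm:ext}\\
$\mu+\omega^3<\nu$ & sufficient under countable choice & Theorem~\ref{thm:ext}\\
$\mu+\omega^2\leq\nu$ & sufficient if $f$ is monotone & Theorem~\ref{thm:ext}\\
\hline
$\mu<\nu+\omega^2$ & necessary in a sheaf model & Theorem~\ref{thm:obstruction}\\
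\hline
\end{tabular}
\medskip
\caption{Conditions on an operation $f$ on limit Cantor normal forms. Each row asks that, whenever $f(a)\neq f(c)$, some coordinate $l$ with $a_l\neq c_l$ satisfies the inequality, where $\mu=\min(a_l,c_l)$ and $\nu=\min(f(a),f(c))$.}
\label{tab}
\end{table}

The new tool is that $\Brw$ has many infima (Theorem~\ref{thm:inf}). With them one can branch on a comparison of two arbitrary Brouwer ordinals without deciding it, provided that both branches return large enough limits (Corollary~\ref{cor:cases}).

The same tools apply to the hierarchy of $\alpha$-decidable propositions of de~Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite{JKMN}. We prove their Conjecture~11 in a stronger form, and we find the exact places at which the hierarchy grows under countable choice (Section~\ref{sec:dec}).

\subsection{Related Work}

The closest earlier works are~\cite{KNX} and~\cite{JKMN}. From the second we take rounding to non-successor ordinals. That paper treats binary conjunctions and disjunctions of $\alpha$-decidable propositions, and we claim no novelty for the binary meets and joins of Lemma~\ref{lem:lattice}. It also shows that a countable meet of semidecidable propositions is $\omega^2$-decidable, which is a precursor of our infimum theorem. Other constructive operations on ordinals are studied in~\cite{CLN,JKNX}. The least ordinal principle itself implies excluded middle, see for example~\cite{Berg}.

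Coding Borel sets into ranks of trees is a classical technique, and the Borel complexity of rank conditions was computed by Stern~\cite{Stern}. Our negative result uses this technique, in the spirit of the pairs of structures of Ash and Knight~\cite{AK} and the pull-back theorem of Knight, Miller and Vanden Boom~\cite{KMV}. Veldman~\cite{Veldman} proves an intuitionistic Borel hierarchy theorem. Our model is a version of the topos used by Escard\'o and Xu~\cite{EX}.

The classical constructions act on presentations of ordinals, and they are shown by classical reasoning to produce the right rank. A function on $\Brw$ needs more, namely a constructive proof that bisimilar inputs give bisimilar outputs. Most of our work goes into this.

\section{Preliminaries}

\subsection{Setting}

We work in homotopy type theory~\cite{hott}. Existence means mere existence, except where we construct a function. We often use unique choice: an element that is determined by a property can be obtained from its mere existence. Countable choice, $\CC$, is assumed only where stated. Section~\ref{sec:model} uses a classical metatheory. The proofs have not been formalised.

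\subsection{Brouwer Ordinals}

The set $\Brw$ and its relation $\leq$ form a quotient inductive-inductive type~\cite[\S3.2]{KNX}. It is generated by zero, successors, and limits $\blim f$ of strictly increasing sequences, where $x<y$ means $x+1\leq y$. The relation $\leq$ is transitive, zero is least, the successor is monotone, and $\blim f$ is a least upper bound of $f$. Two limits are equal if their sequences are bisimilar, that is, if each term of either is below a term of the other.

We use the following facts from~\cite[\S6]{KNX} freely. The relation $\leq$ is a partial order and $<$ is well-founded. It is decidable whether an ordinal is zero, a successor or a limit. If $x<\blim f$, then $x<f_n$ for some $n$, and $x+1<\blim f$. Addition and multiplication satisfy the usual recursion equations, are associative, and are weakly monotone in both arguments. Multiplication distributes on the left, and addition is strictly monotone on the right. If $x<\omega^y$, then $x+\omega^y=\omega^y$. We often write products by juxtaposition.

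\subsection{Non-Successor Ordinals}

Let $\LL\subseteq\Brw$ consist of zero and the limits. There are monotone maps $\dn,\up:\Brw\to\LL$ that round down and up, and every $x$ equals $\dn x+n$ for a natural number $n$ \cite[Lems~2--4]{JKMN}. Thus a function on $\Brw$ is the same as a sequence of functions on $\LL$. \emph{Unless stated otherwise, ordinal variables range over $\LL$.}

A \emph{chain} is a weakly increasing sequence $u$ in $\LL$. We put
\[\ch{u}=\ch{u_n}_n:=\blim\,(\lambda n.\,u_n+n).\]

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}[(i)]
\item Every $x$ is zero or of the form $\ch u$, and we can decide which.
\item $x<\ch u$ if and only if $x\leq u_n$ for some $n$.
\item $\ch u\leq y$ if and only if $u_n<y$ for all $n$. Hence $x\leq y$ if and only if every $w<x$ satisfies $w<y$.
\item $x<y$ if and only if $x+\omega\leq y$, and $x<y+\omega$ if and only if $x\leq y$.
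\item If $x+w<y+w$, then $x<y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $\blim f$, put $u_n=\dn f_n$. Then $f_n=u_n+j\leq u_m+m$ for some $j$ and $m=\max(n,j)$, and $u_n+n\leq f_{2n}$. So the two sequences are bisimilar.

(ii) If $x<u_n+n$, rounding down gives $x\leq u_n$. The converse is clear.

(iii) If all $u_n<y$, then $y$ is a limit, so all $u_n+n<y$. The converse is clear. The second claim follows from the first and (i).

(iv) Apply (iii) and (ii) to constant chains, since $x+\omega=\ch{x}_n$.

(v) We use induction on $w$, the case $w=0$ being trivial. If $w=\ch u$, then $y+w=\ch{y+u_n}_n$. So $x+u_n<x+w\leq y+u_n$ for some $n$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:lattice}
The poset $\LL$ has binary meets $\wedge$ and joins $\vee$. If $x<w$ and $y<w$, then $x\vee y<w$.
\end{lemma}
\begin{proof}
The last claim holds for any join that exists, because $w=\ch t$ and both $x$ and $y$ are below a common $t_n$.

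Existence is a proposition, which we prove by induction on $x$. It is trivial if $x$ or $y$ is zero. Let $x=\ch u$ and $y=\ch v$. By Lemma~\ref{lem:basic}(ii), $w<\ch{u_n\wedge v_n}_n$ holds exactly if $w<x$ and $w<y$, so this ordinal is the meet. By Lemma~\ref{lem:basic}(iii) and the last claim, $\ch{u_n\vee v_n}_n\leq w$ holds exactly if $x\leq w$ and $y\leq w$.
\end{proof}

For any sequence $g$ in $\LL$ we obtain the \emph{strict supremum} $\Sup_n g_n:=\ch{g_0\vee\dots\vee g_n}_n$. It satisfies
\begin{equation}\label{eq:sup}
\Sup\nolimits_n g_n\leq y\quad\leftrightarrow\quad\forall n.\ g_n<y.
\end{equation}
We also use $\Sup$ for families indexed by a decidable subset of an enumerated set, filling the missing terms with zero.

For monotone $h:\LL\to\LL$, define $h^+(0)=0$ and $h^+\ch u=\ch{h(u_n)}_n$. Then
\begin{equation}\label{eq:plus}
w<h^+(y)\quad\leftrightarrow\quad\exists y'<y.\ w\leq h(y').
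\end{equation}
This shows that $h^+(y)$ does not depend on the chain chosen for $y$, and that it is monotone in both $h$ and $y$.

\begin{lemma}[recursion]\label{lem:rec}
Let $(P,\sqsubseteq)$ be a poset with a least element $\bot$. Let $\Phi$ map weakly increasing sequences in $P$ to $P$, with $\Phi(p)\sqsubseteq\Phi(q)$ whenever $\forall n.\exists m.\,p_n\sqsubseteq q_m$. Then there is a monotone $G:\LL\to P$ with $G(0)=\bot$ and $G\ch u=\Phi(G\circ u)$.
\end{lemma}
\begin{proof}
A \emph{solution up to $x$} is a monotone function on $\{y\mid y\leq x\}$ that satisfies the equations. By induction, two solutions agree wherever both are defined. So having a solution up to $x$ is a proposition, and it suffices to prove it by induction on $x$.

The solutions up to the ordinals $y<x$ combine to a monotone function $G$ on $\{y\mid y<x\}$. If $\ch u\leq\ch v\leq x$, then $G$ is defined on $u$ and $v$, and $\Phi(G\circ u)\sqsubseteq\Phi(G\circ v)$ by Lemma~\ref{lem:basic}(ii) and (iii). Hence $0\mapsto\bot$ and $\ch u\mapsto\Phi(G\circ u)$ define a monotone function on $\{y\mid y\leq x\}$. It extends $G$ and is therefore a solution.
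\end{proof}

\subsection{Cantor Normal Forms}

The set $\Cnf$ can be enumerated, and it has a decidable well-founded linear order and division with remainder. Its embedding into $\Brw$ preserves and reflects the order, and it preserves arithmetic and the limits of fundamental sequences \cite[\S5 and \S8.1]{KNX}. We leave the embedding implicit.

Let $\Lambda\subseteq\LL$ be the set of Cantor normal forms that are not successors. Each $a\in\Lambda$ is uniquely $\omega^2\beta+\omega n$ with $\beta:\Cnf$ and $n:\N$. If $n=0$, then $c<a$ implies $c+\omega<a$.

Every non-zero $a\in\Lambda$ comes with a chain $a[n]$ in $\Lambda$ such that $a=\ch{a[n]}_n$. To define it, write $a=\omega d$. Put $a[n]=\omega d'$ if $d=d'+1$, and $a[n]=\omega d_n$ if $d$ is a limit with fundamental sequence $d_n$.

We use nothing else about $\Cnf$. Any larger notation system with these properties would serve as well.

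\section{Causal Operations}

For a tuple $a$, the expressions $a\wedge d$ and $\theta a$ are read coordinatewise.

\begin{definition}
An operation $f:\Cnf^k\to\Cnf$ is \emph{causal} if
\[a\wedge d=c\wedge d\quad\to\quad f(a)\wedge d=f(c)\wedge d\]
for all $a,c:\Cnf^k$ and $d:\Cnf$, where $\wedge$ is the minimum.
\end{definition}

Taking $d=\min(f(a),f(c))+1$ gives an equivalent form:
\begin{equation}\label{eq:causal}
f(a)\neq f(c)\ \to\ \exists l.\ a_l\neq c_l\ \text{ and }\ \min(a_l,c_l)\leq\min(f(a),f(c)).
\end{equation}
So every $f$ with $f(a)\geq\max_l a_l$ is causal, and so are the minimum and the ordinary and natural products. A unary $f$ is causal exactly if, whenever $f(a)<a$, it is constant on the ordinals greater than $f(a)$.

\begin{definition}
A function $F:\Brw^k\to\Brw$ \emph{computes} $f:\Cnf^k\to\Cnf$ \emph{at scale} $\theta$ if
\[\theta\cdot f(a)\leq F(\theta a)<\theta\cdot(f(a)+1)\qquad\text{for all }a:\Cnf^k.\]
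\end{definition}

\begin{theorem}[classification]\label{thm:main}\mbox{}
\begin{enumerate}[(i)]
\item Every causal operation is computed at scale $\omega^\omega$ by a function on $\Brw$. Under $\CC$ it is computed at scale $\omega^4$. If it is monotone, it is computed at scale $\omega^3$ without choice.
\item There is a model of homotopy type theory with $\Brw$, $\CC$ and propositional resizing in which every operation that is computed at one of these scales is causal.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:ext} and part (ii) in Section~\ref{sec:model}.

\begin{summary}
$\Brw$ has infima up to a small error. These give tests for $x\leq y$ whose value is as large as we like on success and is controlled by the smaller ordinal on failure. A causal operation is a supremum of such tests. In the other direction, ordinals that agree below a multiple of $\omega^2$ cannot be told apart below it.

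\smallskip
{\small\hfill Precise statements: Theorems~\ref{thm:inf}, \ref{thm:compare}, \ref{thm:ext} and~\ref{thm:obstruction}.}
\end{summary}

\section{Infima and Comparisons}

\subsection{Infima}

Arbitrary sequences cannot have infima constructively. For a sequence with values $0$ and $\omega$, deciding whether the infimum is zero would decide whether all terms are $\omega$. The difficulty disappears if later terms are slightly increased.

\begin{theorem}\label{thm:inf}
For every sequence $g$ in $\LL$ there is $I(g):\LL$ such that
\begin{equation}\label{eq:I}
x\leq I(g)\quad\leftrightarrow\quad\forall n.\ x\leq g_n+\omega n.
\end{equation}
Consequently, for every sequence $x_n$ in $\Brw$, the ordinals $x_n+\omega(n+1)$ have an infimum in $\Brw$.
\end{theorem}
\begin{proof}
We show by induction on $b$ that, for all $g$, the family consisting of $b$ and all $g_n+\omega n$ has an infimum in $\LL$. This statement is a proposition. For $b=0$ the infimum is zero.

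Let $b=\ch u$. By the induction hypothesis and unique choice, we have for each $m$ the infimum $i_m$ of $u_m$ and all $g_{n+1}+\omega n$. These form a chain. By Lemma~\ref{lem:basic},
\begin{align*}
x\leq\ch{i_m}_m
&\ \leftrightarrow\ \forall w<x.\ \exists m.\ w\leq i_m\\
&\ \leftrightarrow\ \forall w<x.\ \big(w<b\ \text{ and }\ \forall n.\ w\leq g_{n+1}+\omega n\big)\\
&\ \leftrightarrow\ x\leq b\ \text{ and }\ \forall n.\ x\leq g_{n+1}+\omega(n+1).
\end{align*}
So $g_0\wedge\ch{i_m}_m$ is the required infimum. Taking $b=g_0$ gives $I(g)$.

For the last claim, put $g_n=x_n+\omega$. If $x:\Brw$ is below all the limits $g_n+\omega n$, then so is $\up x$. Hence $I(g)$ is also their infimum in $\Brw$.
\end{proof}

The ordinal $I(g)$ depends on the order in which the terms are listed. It cannot be used in a recursion on $\Brw$, where sequences are given only up to bisimilarity. A second increase removes the dependence. Define
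\[J(g):=\ch{\,I(\lambda n.\,g_n+\omega^2j)\,}_j .\]

\begin{lemma}\label{lem:J}
We have $w<J(g)$ if and only if $\exists j.\forall n.\ w\leq g_n+\omega^2j$. In particular:
\begin{enumerate}[(i)]
\item if $x\leq g_n$ for all $n$, then $x<J(g)$;
\item $J(g)\leq g_n+\omega^3$ for all $n$;
\item if $\forall n.\exists m.\ g_m\leq h_n$, then $J(g)\leq J(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:I}, $w<J(g)$ means $\exists j.\forall n.\ w\leq g_n+\omega^2j+\omega n$. The equivalence follows because $\omega^2j\leq\omega^2j+\omega n\leq\omega^2(j+1)$. Statement (i) is the case $j=0$. Statements (ii) and (iii) follow by Lemma~\ref{lem:basic}(iii).
\end{proof}

Classically, $J(g)$ is $\min_n g_n+\omega^3$.

\subsection{Comparing Arbitrary Ordinals}

The inequality $\ch u\leq\ch v$ says $\forall n.\exists m.\,u_n\leq v_m$. We now evaluate this formula in $\LL$, reading $\forall$ as $J$, reading $\exists$ as a supremum, and using a large ordinal $b$ for truth.

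\begin{theorem}\label{thm:compare}
For each $b$ there is a function $K_b:\LL\times\LL\to\LL$, with values at most $b$, such that:
\begin{enumerate}[(i)]
\item if $x\leq y$, then $K_b(x,y)=b$;
\item if $y<x$, then $K_b(x,y)\leq\omega^2y+\omega^3$;
\item if $\omega^2x+\omega^3<K_b(x,y)$, then $x\leq y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be the set of monotone maps $\LL\to\LL$ bounded by $b$, with the \emph{reverse} pointwise order. Its least element is the constant $b$. Put $\Phi(h)(y)=b\wedge J(\lambda n.\,h_n^+(y))$. By Lemma~\ref{lem:J}(iii), $\Phi(h)$ lies in $P$ and $\Phi$ satisfies the hypothesis of Lemma~\ref{lem:rec}. We obtain $K=K_b$ with
\[K(0,y)=b,\qquad K(\ch u,y)=b\wedge J(s),\quad\text{where }s_n=K(u_n,-)^+(y).\]

(i) We use induction on $x$. If $\ch u\leq y$, then $u_n<y$. So $b=K(u_n,u_n)<s_n$ for all $n$ by \eqref{eq:plus}, and hence $b<J(s)$.

(ii) We use induction on $y$, for all $x$. If $y<x$, then $x=\ch u$ and $y\leq u_n$ for some $n$. Every $y'<y$ satisfies $y'<u_n$, and therefore
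\[K(u_n,y')\leq\omega^2y'+\omega^3=\omega^2(y'+\omega)\leq\omega^2y.\]
By \eqref{eq:plus} we get $s_n\leq\omega^2y+\omega$. Now Lemma~\ref{lem:J}(ii) and $\omega+\omega^3=\omega^3$ give the claim.

(iii) We use induction on $x$, for all $y$. Let $x=\ch u$, fix $n$, and put $w=\omega^2x+\omega$. The hypothesis gives $w+\omega^3<J(s)\leq s_n+\omega^3$, so $w<s_n$ by Lemma~\ref{lem:basic}(v). Hence there is $y'<y$ with
\[\omega^2u_n+\omega^3\leq\omega^2x<w\leq K(u_n,y').\]
By the induction hypothesis, $u_n\leq y'<y$. As $n$ was arbitrary, $x\leq y$.
\end{proof}

For large $b$, the function $K_b(-,\omega)$ has a larger value at $\omega$ than at $\omega\cdot2$. So constructive functions on limit ordinals need not be monotone. More generally, we can define functions by cases.

\begin{corollary}\label{cor:cases}
There is a function $C:\LL^4\to\LL$ with the following property. Suppose that $v$ and $w$ are at least $\omega^2(x\wedge y)+\omega^3$. Then $C(x,y,v,w)=v$ if $x\leq y$, and $C(x,y,v,w)=w$ if $y<x$.
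\end{corollary}
\begin{proof}
Take $K_v(x,y)\vee K_w(y+\omega,x)$. In each case, Theorem~\ref{thm:compare}(i) gives the stated value for one term, and (ii) shows that the other term is no larger.
\end{proof}

\subsection{Comparing with a Cantor Normal Form}

If one of the two ordinals is a Cantor normal form, the factor $\omega^2$ can be avoided. We first test for lower bounds.

\begin{lemma}\label{lem:lower}
For $a\in\Lambda$ and $b:\LL$ there is a monotone function $A^b_a:\LL\to\LL$ such that:
\begin{enumerate}[(i)]
\item if $a\leq y$, then $b\leq A^b_a(y)$;
\item if $a\leq A^b_a(y)$, then $a\leq y$;
\item if $c\in\Lambda$ and $c<a$, then $A^b_a(c)<c+\omega^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the superscript. Define, by recursion on $a$,
\[A_0(y)=b,\qquad A_{a+\omega}=A_a^+,\qquad A_a(y)=I(\lambda n.\,A_{a[n]}(y))\ \text{ if }a=\omega^2\beta>0.\]
These functions are monotone. We prove the three claims by induction on $a$. They are trivial for $a=0$.

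Consider $a+\omega$. If $a<y$, then $b\leq A_a(a)<A_a^+(y)$, which is (i). If $a<A_a^+(y)$, then $a\leq A_a(y')$ for some $y'<y$, so $a\leq y'<y$, which is (ii). For (iii), let $c\leq a$. There are three cases.
\begin{itemize}
\item If $c=0$, then $A_a^+(c)=0$.
\item If $c=c'+\omega$, then $A_a^+(c)=A_a(c')+\omega<c'+\omega^2=c+\omega^2$.
\item Otherwise $A_a(c[n])<c[n]+\omega^2\leq c$ for all $n$, so $A_a^+(c)\leq c$.
\end{itemize}

Now consider $a=\omega^2\beta>0$. Every $c\in\Lambda$ below $a$ is strictly below some $a[n]$, since $c+\omega<a$. Claim (i) follows from \eqref{eq:I}. If $a\leq A_a(y)$, then $a[n]+\omega n<a\leq A_{a[n]}(y)+\omega n$. By Lemma~\ref{lem:basic}(v) and the induction hypothesis, $a[n]\leq y$ for all $n$. Each $a[n]$ is strictly below some $a[m]$, so $a\leq y$. This is (ii). For (iii), choose $n$ with $c<a[n]$. Then $A_a(c)\leq A_{a[n]}(c)+\omega n<c+\omega^2$.
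\end{proof}

For upper bounds we use countable choice. In Theorem~\ref{thm:compare}, each level of the recursion paid $\omega^3$ to become independent of the chosen sequences. With choice, we can work on a fixed presentation and pay only once, at the end.

\begin{lemma}\label{lem:upper}
Assume $\CC$. For $a\in\Lambda$ and $b:\LL$ there is a function $U^b_a:\LL\to\LL$ such that $b\leq U_a^b(y)$ if $y\leq a$, and $U_a^b(y)\leq a+\omega^3$ if $a<y$.
\end{lemma}
\begin{proof}
A \emph{presentation} $t$ of an ordinal $|t|$ is either a leaf, with $|t|=0$, or a sequence of presentations $t_n$ whose values form a chain, with $|t|=\ch{|t_n|}_n$. By induction and $\CC$, every $y$ has a presentation. A sequence $\sigma:\N^n$ is a \emph{node of depth $n$} of $t$ if the subtree $t_\sigma$ is defined, which is decidable. Lemma~\ref{lem:basic} and induction on the depth give:
\begin{enumerate}[({P}1)]
\item If $|t'|\leq|t|$, then for each node $\sigma'$ of $t'$ there is a node $\sigma$ of $t$, of the same depth, with $|t'_{\sigma'}|\leq|t_\sigma|$.
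\item If $|t|\leq x+\omega n$, then $|t_\sigma|<x$ for all nodes $\sigma$ of depth $n+1$.
\item If $x+\omega n<|t|$, then $x\leq|t_\sigma|$ for some node $\sigma$ of depth $n+1$.
\end{enumerate}

For $j,n:\N$ and $\beta:\Cnf$, define by recursion on $\beta$
\[S^j_\beta(t)=\Sup_{\beta'<\beta,\ n':\N}V^j_{\beta',n'}(t),\qquad V^j_{\beta,n}(t)=b\wedge I(g),\]
except that $S_0^j(t)=0$. Here $g_i=S^j_\beta(t_\sigma)+\omega^2j$ if the $i$-th element $\sigma$ of $\N^{n+1}$ is a node of $t$, and $g_i=b$ otherwise. We prove three claims, each by induction on $\beta$.

\emph{Claim 1: if $|t|\leq\omega^2\beta+\omega n$, then $V^j_{\beta,n}(t)=b$.} By (P2), every node $\sigma$ of depth $n+1$ has $|t_\sigma|<\omega^2\beta$. So $|t_\sigma|\leq\omega^2\beta'+\omega n'$ for some $\beta'<\beta$ and $n'$. Hence $b<S^j_\beta(t_\sigma)$, and all $g_i$ are at least $b$.

For the second claim, fix $j$. Write $\beta=\beta_0+m$ with $\beta_0$ not a successor and $m$ finite, and put $M(\beta)=\omega^2(\beta_0+(j+1)m)$. Then $M$ is monotone, and
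\[M(\beta+1)=M(\beta)+\omega^2(j+1)<\omega^2\beta+\omega^3.\]

\emph{Claim 2: if $\omega^2\beta+\omega n<|t|$, then $V^j_{\beta,n}(t)<M(\beta+1)$.} By (P3), some node $\sigma$ of depth $n+1$, with index $i$ say, has $\omega^2\beta\leq|t_\sigma|$. For $\beta'<\beta$, the induction hypothesis gives $V^j_{\beta',n'}(t_\sigma)<M(\beta'+1)\leq M(\beta)$. So $S^j_\beta(t_\sigma)\leq M(\beta)$, and
\[V^j_{\beta,n}(t)\leq M(\beta)+\omega^2j+\omega i<M(\beta+1).\]

\emph{Claim 3: if $|t'|\leq|t|$, then $V^j_{\beta,n}(t)\leq V^{j+1}_{\beta,n}(t')$.} Let $\sigma'$ be a node of $t'$ of depth $n+1$. Take $\sigma$ as in (P1), with index $i$. Then
\[V^j_{\beta,n}(t)\leq S^j_\beta(t_\sigma)+\omega^2j+\omega i\leq S^{j+1}_\beta(t'_{\sigma'})+\omega^2(j+1),\]
where the second step uses the induction hypothesis. Also $V^j_{\beta,n}(t)\leq b$. So the claim follows from \eqref{eq:I}.

Finally, write $a=\omega^2\beta+\omega n$ and put $U^b_a(y)=\Sup_jV^j_{\beta,n}(t)$ for any presentation $t$ of $y$. By Claim~3 this does not depend on $t$. Claims~1 and~2 give the two properties.
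\end{proof}

\section{From Cantor Normal Forms to Brouwer Ordinals}\label{sec:ext}

To extend an operation, we guess its argument, test the guess, and take the supremum over all guesses. A wrong guess contributes only the failure value of its test. The hypothesis of the next theorem says that this value is too small to matter.

\begin{theorem}[extension]\label{thm:ext}
Let $D\subseteq\Lambda^k$ be decidable and let $f:D\to\Lambda$ be nowhere zero. Fix one of the three alternatives below. Suppose that, whenever $f(a)\neq f(c)$, there is $l$ with $a_l\neq c_l$ such that $\mu=\min(a_l,c_l)$ and $\nu=\min(f(a),f(c))$ satisfy:
\begin{enumerate}[(i)]
\item $\omega^2\mu+\omega^3<\nu$;
\item $\mu+\omega^3<\nu$, where we assume $\CC$;
\item $\mu+\omega^2\leq\nu$, where we assume that $f$ is monotone and $D$ is closed under coordinatewise maxima.
\end{enumerate}
Then there is $F:\Brw^k\to\Brw$ with $F(c)=f(c)$ for all $c\in D$.
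\end{theorem}
\begin{proof}
For $d\in\Lambda$, define $T^b_d(y)$ in the three cases as
\[\text{(i) }K_b(d,y)\wedge K_b(y,d),\qquad\text{(ii) }A^b_d(y)\wedge U^b_d(y),\qquad\text{(iii) }A^b_d(y).\]
In each case $b\leq T^b_d(d)$. For $a\in D$, $n:\N$ and $y:\Brw^k$, write $b=f(a)[n]$ and put
\[E_{a,n}(y)=b\wedge\bigwedge_lT^b_{a_l}(\dn y_l),\qquad F(y)=\Sup_{a\in D,\ n:\N}E_{a,n}(y).\]

Let $c\in D$. We have $f(c)[n]=E_{c,n}(c)<F(c)$ for all $n$, so $f(c)\leq F(c)$. By \eqref{eq:sup}, it remains to show $E_{a,n}(c)<f(c)$ for all $a$ and $n$. If $f(a)\leq f(c)$, this holds because $E_{a,n}(c)\leq f(a)[n]<f(a)$. So suppose $f(c)<f(a)$.

In cases (i) and (ii), take the coordinate $l$ from the hypothesis, and note that $\nu=f(c)$. In case (i), Theorem~\ref{thm:compare}(ii) gives $T^b_{a_l}(c_l)\leq\omega^2\mu+\omega^3<\nu$. In case (ii) we have $T^b_{a_l}(c_l)\leq\mu+\omega^3<\nu$, by Lemma~\ref{lem:lower}(iii) if $c_l<a_l$ and by Lemma~\ref{lem:upper} if $a_l<c_l$.

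In case (iii) we have $f(c)<f(a\vee c)$. The hypothesis for $c$ and $a\vee c$ gives $l$ with $c_l<a_l$ and $c_l+\omega^2\leq f(c)$. By Lemma~\ref{lem:lower}(iii), $T^b_{a_l}(c_l)<f(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $f$ be causal. For the three statements, let $(\theta,\varepsilon)$ be
\[(\omega^\omega,\ \omega^3+\omega),\qquad(\omega^4,\ \omega^3+\omega),\qquad(\omega^3,\ \omega^2)\]
respectively. Let $D$ consist of the tuples $\theta a$, and define $g(\theta a)=\theta f(a)+\varepsilon$. If $g(\theta a)\neq g(\theta c)$, then \eqref{eq:causal} gives a coordinate at which the arguments differ and $\mu+\varepsilon\leq\nu$. In the first case we also have $\omega^2\mu=\mu$, because $\omega^2\cdot\omega^\omega=\omega^\omega$. So the corresponding alternative of Theorem~\ref{thm:ext} applies to $g$. Since $\varepsilon<\theta$, the resulting extension computes $f$ at scale $\theta$.
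\end{proof}

\section{A Model with Only Causal Operations}\label{sec:model}

In this section we argue classically, with enough inaccessible cardinals to interpret the universes. Computation rules for $\Brw$, truncations and quotients are read as propositional equalities.

\subsection{The Model}

Consider the site whose objects are the closed subspaces of Cantor space, whose maps are the continuous functions, and whose covers are the finite partitions into clopen sets. Let $\EE$ be its $\infty$-topos of sheaves. By Shulman~\cite{Shulman}, every Grothendieck $\infty$-topos interprets Martin-L\"of type theory with W-types, univalent universes and propositional resizing. Resizing provides propositional truncations and set quotients. The sets of $\EE$ are the ordinary sheaves on the site.

We write $Y(X)$ for the sections of a sheaf $Y$ over a space $X$. A section of $\N\to Y$ over $X$ is a sequence in $Y(X)$.

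\begin{lemma}\label{lem:model}
An existential statement that holds over $X$ has a witness over $X$. The model $\EE$ satisfies $\CC$ and contains $\Brw$.
\end{lemma}
\begin{proof}
Witnesses exist on the pieces of a finite clopen partition, and they glue because the pieces are disjoint. The object $X\times\N$ is a coproduct of copies of $X$, so $\CC$ follows.

We construct $\Brw$ from $\CC$ in the standard way, as is done for the delay monad in~\cite{CUV}. Take the W-type of trees with constructors $0$, $s$ and $l$, where $l$ accepts arbitrary sequences. By resizing, we can generate a predicate ``good'' and relations $\approx$ and $\preceq$ between good trees simultaneously by these rules:
\begin{itemize}
\item $0$ is good, $s\,t$ is good if $t$ is, and $l\,f$ is good if all $f_n$ are good and $s\,f_n\preceq f_{n+1}$;
\item $\approx$ is an equivalence relation and a congruence for $s$, $l$ and $\preceq$;
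\item $\approx$ and $\preceq$ obey the bisimilarity constructor and the order constructors of $\Brw$.
\end{itemize}
Let $B$ be the quotient of the good trees by $\approx$. By $\CC$, sequences in $B$ lift to sequences of trees, so $B$ carries all constructors of $\Brw$.

In any other algebra for these constructors, evaluation of trees is a partial function defined by recursion. By induction on the rules, good trees have values, $\approx$ gives equal values, and $\preceq$ gives related values. This yields a homomorphism out of $B$, which is unique by induction on trees. So $B$ is initial, and initiality gives the induction principle~\cite{QIIT}.
\end{proof}

\begin{lemma}
The global elements of $\Brw$ in $\EE$ are the countable ordinals, with their usual order and arithmetic.
\end{lemma}
\begin{proof}
The sheaf of all functions from $X$ to $\omega_1$, with the pointwise order and operations, is an algebra for the constructors. Let $r$ be the homomorphism from $\Brw$ to it.

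By transfinite recursion, define a strictly monotone map $\iota$ from $\omega_1$ to global elements that preserves zero, successors and limits of increasing sequences. At a limit, the choice of a cofinal sequence does not matter, by bisimilarity. Then $r\iota$ is the identity, so $\iota$ reflects the order.

Consider the sections whose restriction to every point lies in the image of $\iota$. They form a subsheaf of $\Brw$ closed under the constructors, so this subsheaf is all of $\Brw$. Hence $\iota$ is surjective. It preserves arithmetic because the recursion equations are the same on both sides.
\end{proof}

So a section $z$ of $\Brw$ has a countable ordinal $z(s)$ as its value at each point $s$. Any global function $\Brw^k\to\Brw$ acts pointwise on these values, because it commutes with restriction. The same holds for $\wedge$, $\vee$, $\Sup$ and $I$.

\subsection{Borel Complexity}

Let $X$ be Cantor space. We define classes of subsets of $X$, for countable $\gamma$. Let $\bP_0$ be the class of clopen sets, and let $\bS_\gamma$ consist of the countable unions of sets in $\bP_\gamma$. For $\gamma>0$, let $\bP_\gamma$ consist of the countable intersections of sets in $\bigcup_{\beta<\gamma}\bS_\beta$.

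These are the Borel classes $\bS_\gamma=\boldsymbol\Sigma^0_{2\gamma+1}$ and, for $\gamma>0$, $\bP_\gamma=\boldsymbol\Pi^0_{2\gamma}$. The Borel hierarchy theorem says that $\boldsymbol\Sigma^0_\xi\neq\boldsymbol\Pi^0_\xi$ for $1\leq\xi<\omega_1$ \cite[Thm~22.4]{Kechris}. For $\gamma>0$ it gives:
\begin{enumerate}[({B}1)]
\item There is a set in $\bS_\gamma$ such that neither it nor its complement lies in $\bP_\gamma$.
\item There is a set in $\bP_\gamma$ that lies in no $\bS_\beta$ with $\beta<\gamma$.
\end{enumerate}
Write $[z\geq\delta]$ for $\{s\in X\mid z(s)\geq\delta\}$.

\begin{lemma}\label{lem:borel-upper}
Let $z\in\Brw(X)$ and $\gamma>0$. If $\delta<\omega^2\gamma$, then $[z\geq\delta]\in\bS_\beta$ for some $\beta<\gamma$. If $\delta\leq\omega^2\gamma$, then $[z\geq\delta]\in\bP_\gamma$.
\end{lemma}
\begin{proof}
First let $z\in\LL(X)$ and $\delta=\omega^2\beta+\omega n$. We show by induction on $\delta$, for all $z$, that $[z\geq\delta]$ lies in $\bS_\beta$, and in $\bP_\beta$ if $n=0$. The case $\delta=0$ is trivial.

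By Lemmas~\ref{lem:basic}(i) and~\ref{lem:model}, the section $z$ is zero on a clopen set and has the form $\ch u$ on the complement. So $[z\geq\delta+\omega]$ is the union of the sets $[u_m\geq\delta]$, taken within that complement. This settles the case $n>0$. If $n=0$ and $\beta>0$, then $[z\geq\delta]$ is the intersection of the sets $[z\geq\delta']$ over the non-successors $\delta'<\delta$.

In general $z=\dn z+m$ with $m$ locally constant. On each piece where $m$ is constant, $[z\geq\delta]$ equals $[\dn z\geq\dn\delta]$ or $[\dn z\geq\up\delta]$. Rounding $\delta$ preserves each of the two hypotheses.
\end{proof}

\begin{lemma}\label{lem:borel-lower}
Let $\gamma>0$ and let $b$ be a countable non-successor ordinal. For every $Y\in\bP_\gamma$ there is $y\in\LL(X)$ with $y\geq b$ on $Y$ and $y<\omega^2\gamma$ off $Y$. For every $Y\in\bS_\gamma$ there is $y\in\LL(X)$ with $y\geq b$ on $Y$ and $y\leq\omega^2\gamma$ off $Y$.
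\end{lemma}
\begin{proof}
We assign sections to sets by induction on the classes. For a clopen set, take $b$ on it and $0$ off it. For a countable union, apply $\Sup$ to the sections of its members. Off the union, the result is $\omega$ in the case of $\bS_0$, and it is at most $\omega^2\gamma$ in the case of $\bS_\gamma$ with $\gamma>0$, by \eqref{eq:sup}.

For an intersection of sets $Y_n\in\bS_{\beta_n}$ with $\beta_n<\gamma$, apply $I$. By \eqref{eq:I}, the result is at least $b$ on the intersection. Off $Y_n$ it is at most $\omega^2\beta_n+\omega+\omega n<\omega^2\gamma$.
\end{proof}

\subsection{Causality}

\begin{theorem}\label{thm:obstruction}
Let $F:\Brw^k\to\Brw$ be a global function in $\EE$, and let $\lambda$ be a countable multiple of $\omega^2$. If $p$ and $q$ are tuples of countable non-successor ordinals with $p\wedge\lambda=q\wedge\lambda$, then $F(p)\wedge\lambda=F(q)\wedge\lambda$.
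\end{theorem}
\begin{proof}
We may assume $\lambda=\omega^2\gamma>0$, and it suffices to treat the case $q=p\wedge\lambda$. Take $Y\in\bS_\gamma$ as in (B1). Take $y$ for $Y$ as in Lemma~\ref{lem:borel-lower}, with $b=\max_lp_l$. The tuple of sections
\[x_l=q_l\vee(p_l\wedge y)\]
has the value $p$ on $Y$ and the value $q$ off $Y$. So $z=F(x)$ has the value $F(p)$ on $Y$ and the value $F(q)$ off $Y$.

Suppose that the conclusion fails, and let $\delta=\min(F(p),F(q))+1$. Then $\delta\leq\lambda$, and $[z\geq\delta]$ is $Y$ or its complement. This contradicts Lemma~\ref{lem:borel-upper}.
\end{proof}

Taking $\lambda=\nu+\omega^2$ gives the last row of Table~\ref{tab}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $F$ computes $f$ at scale $\theta$, over some space of the site. Each instance of causality is a decidable proposition, so it holds over the space if it holds at every point. We may therefore assume that $F$ and $f$ are global.

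Let $a\wedge d=c\wedge d$, and suppose $f(a)\wedge d<f(c)\wedge d$. Then
\[F(\theta a)<\theta(f(a)+1)\leq\min(\theta d,F(\theta c)).\]
Since $\theta$ is a multiple of $\omega^2$, this contradicts Theorem~\ref{thm:obstruction} for $\lambda=\theta d$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:obstruction} uses $F$ only to obtain one section $z$ from the tuple $x$. By Lemma~\ref{lem:model}, the mere existence of a suitable output for every input is enough for this. So the obstruction also applies to programs that act on presentations and need not respect bisimilarity. At the scales of Theorem~\ref{thm:main}, identifying bisimilar trees costs no operations.
\end{remark}

\section{The Hierarchy of Ordinal Decidability}\label{sec:dec}

For $\alpha:\Brw$, a proposition $P$ is \emph{$\alpha$-decidable} if there exists $y:\Brw$ with $P\leftrightarrow\alpha\leq y$ \cite[Def~5]{JKMN}. The levels $\omega$ and $\omega\cdot2$ consist of the decidable and the semidecidable propositions. By \cite[Lem~4 and Thm~15]{JKMN}, $P$ is $\alpha$-decidable exactly if $P\leftrightarrow\up\alpha\leq y$ for some $y:\LL$.

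It is shown in \cite[Props~9 and~10]{JKMN} that the levels $\omega\cdot n$ and the levels $\omega^n$ increase with $n$. Conjecture~11 of that paper asserts that the hierarchy increases along all Cantor normal forms. We prove this without choice, and only the smaller ordinal has to be a Cantor normal form.

\begin{theorem}
Let $\alpha\leq\beta$ be Brouwer ordinals. Suppose that $\alpha$ is a Cantor normal form, or that $\omega^2\cdot\up\alpha+\omega^3<\up\beta$. Then every $\alpha$-decidable proposition is $\beta$-decidable.
\end{theorem}
\begin{proof}
Put $a=\up\alpha$ and $b=\up\beta$, so that $a\leq b$. In the first case $a\in\Lambda$, and Lemma~\ref{lem:lower}(i) and (ii) give $a\leq y\leftrightarrow b\leq A^b_a(y)$. In the second case, Theorem~\ref{thm:compare}(i) and (iii) give $a\leq y\leftrightarrow b\leq K_b(a,y)$.
\end{proof}

\begin{theorem}
Let $\gamma:\Brw$ and $\lambda=\omega^2\gamma$. If propositions $P_n$ are $\lambda$-decidable with a given sequence of witnesses, then $\forall n.P_n$ is $\lambda$-decidable.
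\end{theorem}
\begin{proof}
Rounding down, we may take the witnesses $y_n$ in $\LL$. By induction on $\gamma$, $w<\lambda$ implies $w+\omega<\lambda$. So if $\lambda\leq y_n+\omega n$, then every $w<\lambda$ has $w+\omega n<y_n+\omega n$, and hence $w<y_n$. Thus $\lambda\leq y_n+\omega n$ is equivalent to $\lambda\leq y_n$. By \eqref{eq:I}, $\forall n.P_n$ is equivalent to $\lambda\leq I(y)$.
\end{proof}

\begin{theorem}
Let $\omega<\alpha<\beta$ be given Cantor normal forms. Homotopy type theory with $\CC$ proves that all $\beta$-decidable propositions are $\alpha$-decidable if and only if no multiple $\lambda$ of $\omega^2$ satisfies $\alpha\leq\lambda\leq\beta$.
\end{theorem}
\begin{proof}
Suppose that $\alpha\leq\omega^2\gamma\leq\beta$ and that the statement holds in $\EE$. By Lemma~\ref{lem:model}, every set $[y\geq\beta]$ then has the form $[z\geq\alpha]$. If $\omega^2\gamma<\beta$, take $Y$ as in (B1). Otherwise $\alpha<\omega^2\gamma=\beta$, and we take $Y$ as in (B2). In both cases, Lemma~\ref{lem:borel-lower} with $b=\up\beta$ gives $y$ with $[y\geq\beta]=Y$. By Lemma~\ref{lem:borel-upper}, $Y$ is not of the form $[z\geq\alpha]$. So the statement fails in $\EE$ and is not provable.

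Conversely, suppose that there is no such multiple. Then $\up\alpha=w+\omega$ for a non-zero $w\in\Lambda$, and $\up\beta=\up\alpha+\omega n$ for some $n$. So it suffices to show that $(w+\omega\cdot2)$-decidable propositions are $(w+\omega)$-decidable for every non-zero $w$.

This is trivial for the witness zero, so consider a witness $\ch u$. By $\CC$, choose chains with $u_n=\ch{u_{n,m}}_m$ for all non-zero $u_n$, and put $u_{n,m}=0$ if $u_n=0$. Let $z=\Sup_{n,m}u_{n,m}$. Every finite join of the $u_{n,m}$ is zero or strictly below some $u_n$. Hence
\[w+\omega\leq z\quad\leftrightarrow\quad\exists n.\ w<u_n\quad\leftrightarrow\quad w+\omega\cdot2\leq\ch u.\qedhere\]
\end{proof}

\section{Conclusions and Future Directions}

Undecidability of the order on Brouwer ordinals restricts the available operations only through causality. Any algorithm on Cantor normal forms that respects causality can be carried over, up to a fixed scale, and in the model $\EE$ no other can. The same constructions show that ordinal decidability is an increasing hierarchy whose growth follows the Borel hierarchy.

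The classification is an equivalence only at the stated scales, and we do not claim that these are optimal. For exact values, there remains a gap between the sufficient and the necessary conditions of Table~\ref{tab}. We also do not know whether countable choice is needed for the additive bound of Lemma~\ref{lem:upper}.

The obstruction applies to all countable ordinals, and so do the infima and comparisons. The extension theorem, on the other hand, enumerates a notation system. It remains open which causal operations on the whole of $\omega_1$ are computed by a single function on $\Brw$. It would also be interesting to find the analogue of causality for the higher number classes proposed in~\cite{KNX}, since the collapsing functions used there are meant to turn large ordinals into small ones.

\end{document}
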